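# The Fischer–Muszély equation on semigroups: arbitrary cones and strictly convex spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the equation $\|f(st)\|=\|f(s)+f(t)\|$ forces a map from a semigroup into a normed space to be additive. We describe all solutions that map onto a given convex cone, characterize the cones for which they are all additive, and obtain the optimal stability constant for $C^*$-algebras and JB-algebras. We then show that the 1967 Hilbert space theorem of Fischer and Muszély does not extend to strictly convex spaces. It holds in strictly convex spaces that are smooth or have dimension at most three, but it fails for a dense set of strictly convex norms in every finite dimension from four on. Finally, we show that on groups the Maksa–Volkmann inequality is equivalent to the equation in every normed space.

## 1. Introduction

Normed spaces are real. Semigroups are written multiplicatively and need not be commutative. A map $f$ from a semigroup $S$ to a normed space $X$ is an *FM-map* if
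$$\|f(st)\|=\|f(s)+f(t)\|\qquad(s,t\in S).$$
It is *additive* if $f(st)=f(s)+f(t)$. The basic problem is to decide when FM-maps are additive.

### Previous results

The classical results are the following; see [6] for an account.

- Fischer and Muszély [3] proved that every FM-map from a semigroup into a Hilbert space is additive. They also showed that strict convexity of the target is necessary for this conclusion.
- Ger [4] proved that strict convexity is sufficient when the domain is a group.
- Maksa and Volkmann [9] proved that, for maps from a group into an inner product space, the inequality $\|f(st)\|\ge\|f(s)+f(t)\|$ already implies additivity.
- Tabor [11] proved that every FM-map from a group onto a Banach space is additive.

Molnár asked whether surjective FM-maps between positive cones of $C^*$-algebras are additive. Hirota [6] proved this for commutative algebras. Hirota and Oppekepenguin [7] proved it for bijections in the unital case. They also raised the question for ordered Banach spaces, noting that it fails for $L^1$.

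The strongest result so far is due to Hatori and Oi [5], who solved Molnár's problem for all JB-algebras. They also showed that a surjection between such cones which satisfies the equation up to $\varepsilon$ is within $3\varepsilon$ of a linear map.

These results leave three questions, to which I know of no earlier answers.

1. For which cones are all surjective FM-maps additive?
2. Is strict convexity sufficient in the original setting of semigroups?
3. Does the Maksa–Volkmann theorem hold for strictly convex spaces?

We answer all three.

### New results

A *cone* is a nonempty set $C\subset X$ closed under addition and under multiplication by positive scalars. It need not be closed or pointed. For $a,b\in C$ put
$$\rho(a-b)=\sup_{y\in C}\big|\,\|a+y\|-\|b+y\|\,\big|. \tag{1}$$
By Lemma 3 below, $\rho$ is a well-defined seminorm on $C-C$. Call $C$ *separated* if $\rho$ is a norm. This means that elements $a,b\in C$ with $\|a+y\|=\|b+y\|$ for all $y\in C$ must be equal.

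A map $f:S\to C$ is *coarsely onto* if, for some $\delta<\infty$, every point of $C$ is within $\delta$ of a value of $f$.

**Theorem A.** *Let $C$ be a cone in a normed space, let $S$ be a semigroup, and let $f:S\to C$ be coarsely onto.*

1. *The map $f$ is an FM-map if and only if $f(st)-f(s)-f(t)\in\ker\rho$ for all $s,t$.*
2. *If $C$ is separated and $f$ is an FM-map, then $f$ is additive. If $C$ is not separated, there is a nonadditive bijective FM-map $(C,+)\to C$.*
3. *Suppose that $\big|\|f(st)\|-\|f(s)+f(t)\|\big|\le\varepsilon$ for all $s,t$. Then*
$$\rho\Big(f(s_1\cdots s_n)-\sum_{i=1}^nf(s_i)\Big)\le(n+1)\varepsilon\qquad(s_1,\dots,s_n\in S). \tag{2}$$
*If also $S$ is commutative, $C$ is complete, and $\|\cdot\|\le\kappa\rho$ on $C-C$, there is a unique additive $L:S\to C$ with $\sup_s\|f(s)-L(s)\|\le\kappa\varepsilon$.*

For $C=X$ this extends Tabor's theorem to semigroups. For JB-algebras it extends the Hatori–Oi theorem to arbitrary domains and replaces $3\varepsilon$ by the optimal bound $\varepsilon$. Among rearrangement invariant spaces on $[0,1]$ and symmetrically normed operator ideals, the only exceptions to additivity are $L^1$ and the trace class (Corollary 5). We also settle the extension problem for norm-additive maps [1, Problem 1.1] for all regularly ordered Banach spaces (Corollary 6).

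The next two theorems assume nothing about the range.

**Theorem B.**

1. *Let $X$ be strictly convex, and suppose that $X$ is smooth or that $\dim X\le3$. Then every FM-map from a semigroup into $X$ is additive.*
2. *Let $(X,\|\cdot\|_0)$ be any normed space with $4\le\dim X<\infty$, and let $\lambda>1$. There is a strictly convex norm on $X$ with $\lambda^{-1}\|\cdot\|_0\le\|\cdot\|\le\lambda\|\cdot\|_0$ that admits a continuous, positively homogeneous, nonadditive FM-map*
$$([0,\infty)^2,+)\to(X,\|\cdot\|).$$

So the answer to the second question is negative, even for uniformly convex norms arbitrarily close to a Euclidean norm. Four is the least dimension of a counterexample.

**Theorem C.** *Let $G$ be a group and $X$ a normed space. Every $f:G\to X$ satisfying*
$$\|f(s)+f(t)\|\le\|f(st)\|\qquad(s,t\in G) \tag{3}$$
*is an FM-map. All solutions of (3), on all groups, are additive if and only if $X$ is strictly convex.*

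**Sources of ideas.** Testing a map far out along a direction in which the norm is differentiable goes back to Figiel [2]. Formula (1), as a formula for the norm of a JB-algebra, is in Hatori–Oi [5]. So are the telescoping argument of Lemma 3, the use of bounded displacement, and a JB-algebra form of Lemma 2. Lemma 1 extends a theorem of Polymath [10] from groups to semigroups and uses their device of repeatedly removing subwords. The quartic polynomials in Section 5 are those of the classical Chebyshev–Markov moment theory [8].

## 2. Two lemmas

In a strictly convex space, $\|a+b\|=\|a\|+\|b\|$ implies $\|b\|a=\|a\|b$. In particular,
$$\|a\|=\|b\|=\tfrac12\|a+b\|\quad\Longrightarrow\quad a=b. \tag{4}$$
So two vectors of equal norm that have a common norming functional are equal.

We also use that a convex function on a finite-dimensional space is differentiable on a dense set, and that on a line it is differentiable outside a countable set.

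**Lemma 1.** *Let $S$ be a semigroup and let $N:S\to[0,\infty)$ satisfy $N(st)\le N(s)+N(t)$ and $N(s^2)=2N(s)$. Then $N(s^n)=nN(s)$, and $N(s_1\cdots s_n)$ does not depend on the order of the factors.*

*Proof.* Adjoin an identity, with $N(1)=0$. For $2^k\ge n$ we have
$$2^kN(s)=N(s^{2^k})\le N(s^n)+(2^k-n)N(s).$$
Together with subadditivity, this gives $N(s^n)=nN(s)$.

From $(st)^{n+1}=s(ts)^nt$ we get $(n+1)N(st)\le N(s)+N(t)+nN(ts)$. Letting $n\to\infty$ and using symmetry gives $N(st)=N(ts)$. Hence
$$N(aub)=N(uba)\le N(u)+N(ab).$$
Removing the middle factor $st$ repeatedly, we obtain
$$N(s^nt^n)\le nN(st). \tag{5}$$

Now write $(st)^{2n+1}=(st)^n\,s\,(ts)^n\,t$. Remove the two single letters and apply (5):
$$(2n+1)N(st)\le N(s)+N(t)+nN(stts).$$
Since $N(stts)=N(s^2t^2)$, letting $n\to\infty$ gives $2N(st)\le N(s^2t^2)$. By iteration, equality holds in (5) whenever $n$ is a power of $2$.

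For such $n$, removing three single letters and applying (5) gives
$$nN(abc)=N\big(a^n(bc)^n\big)=N\big(a\,a^{n-1}\,b\,(cb)^{n-1}\,c\big)\le N(a)+N(b)+N(c)+(n-1)N(acb).$$
Thus $N(abc)\le N(acb)$, and equality holds by symmetry. Finally,
$$N(abcd)=N((da)bc)=N((da)cb)=N(acbd),$$
so any two adjacent factors may be interchanged. ∎

**Lemma 2.** *Let $p$ be a seminorm on a vector space $V$, and let $E\subset V$ be a finite-dimensional subspace. Suppose that $p|_E$ is differentiable at $x\in E$, with derivative $\ell$. If $y_k\in V$ and $\sup_kp(y_k-kx)<\infty$, then*
$$p(y_k+v)-p(y_k)\to\ell(v)\qquad(v\in E).$$

*Proof.* Fix $h>0$. For $kh\ge1$, convexity gives
$$\frac{p(y_k)-p(y_k-khv)}{kh}\le p(y_k+v)-p(y_k)\le\frac{p(y_k+khv)-p(y_k)}{kh}.$$
As $k\to\infty$, the outer terms tend to $(p(x)-p(x-hv))/h$ and $(p(x+hv)-p(x))/h$. Now let $h\to0$. ∎

## 3. Maps onto cones

**Lemma 3.** *Formula (1) defines a seminorm $\rho$ on $C-C$. It satisfies $\rho\le\|\cdot\|$, with equality on $C$.*

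*Proof.* Write $d(a,b)$ for the right side of (1). It is a pseudometric on $C$, and for $\lambda>0$ and $c\in C$ it satisfies
$$d(a,b)\le\|a-b\|,\qquad d(\lambda a,\lambda b)=\lambda d(a,b),\qquad d(a+c,b+c)\le d(a,b).$$
Pass from $na+c$ to $nb+c$ by replacing one $a$ by $b$ at a time. Each step has $d$-length at most $d(a+c,b+c)$. Hence
$$nd(a,b)=d(na,nb)\le d(na+c,nb+c)+2\|c\|\le nd(a+c,b+c)+2\|c\|.$$
Letting $n\to\infty$ shows that $d(a+c,b+c)=d(a,b)$.

If $a-b=a'-b'$, it follows that
$$d(a,b)=d(a+b',b+b')=d(a'+b,b'+b)=d(a',b').$$
So $\rho$ is well defined. It is a seminorm because $d$ is a homogeneous, translation invariant pseudometric. For $a\in C$, the choice $y=a$ gives $\rho(a)=d(2a,a)\ge\|a\|$. ∎

### Proof of Theorem A

We first prove (2). Put $N(s)=\|f(s)\|$.

*Step 1: translations have bounded displacement.* For $s,r,q\in S$,
$$\big|\|f(sr)+f(q)\|-\|f(r)+f(q)\|\big|\le|N(srq)-N(rq)|+2\varepsilon\le N(s)+3\varepsilon.$$
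Every $y\in C$ is within $\delta$ of some $f(q)$. Therefore
$$\rho(f(sr)-f(r))\le N(s)+3\varepsilon+2\delta\qquad\text{for all }r\in S. \tag{6}$$

*Step 2: testing at a point of differentiability.* Fix $s_1,\dots,s_n\in S$ and $y\in C$. Put $a=f(s_1\cdots s_n)$ and $b=\sum_i f(s_i)$.

Let $E$ be the span of $y,a,f(s_1),\dots,f(s_n)$. Let $D\subset C$ be the set of combinations of these vectors with strictly positive coefficients. Then $D$ is open in $E$, being the image of an open orthant under a linear surjection. Its closure contains $a+y$ and $b+y$.

Let $x\in D$ be a point at which $\rho|_E$ is differentiable, with derivative $\ell$. Choose $r_k\in S$ with $\|f(r_k)-kx\|\le\delta$. Let $t$ be a fixed element of $S$, or the empty word. By (6), $\rho(f(tr_k)-kx)$ is bounded in $k$. Since $\rho$ is the norm on $C$, Lemma 2 gives
$$\|f(s)+f(tr_k)\|-\|f(tr_k)\|\to\ell(f(s))$$
whenever $f(s)\in E$. For such $s$ it follows that
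$$\limsup_k\big|N(str_k)-N(tr_k)-\ell(f(s))\big|\le\varepsilon. \tag{7}$$

Put $\Delta_k=N(s_1\cdots s_nr_k)-N(r_k)$. Taking $s=s_1\cdots s_n$ and $t$ empty in (7) gives $\limsup|\Delta_k-\ell(a)|\le\varepsilon$. Taking $s=s_i$ and $t=s_{i+1}\cdots s_n$, and summing over $i$, gives $\limsup|\Delta_k-\ell(b)|\le n\varepsilon$. Hence
$$|\ell(a-b)|\le(n+1)\varepsilon.$$

*Step 3: conclusion.* By convexity,
$$\rho(x)-\rho(x-a+b)\le\ell(a-b)\le(n+1)\varepsilon.$$
Let $x\to a+y$ through points of differentiability in $D$. We get $\|a+y\|-\|b+y\|\le(n+1)\varepsilon$. The same argument applies with $a$ and $b$ interchanged. Taking the supremum over $y$ proves (2).

*Part 1.* Necessity is (2) with $\varepsilon=0$. Sufficiency holds because $\rho$ is the norm on $C$.

*Part 2.* The first assertion follows from part 1. Suppose that $a\ne b$ in $C$ and $\rho(a-b)=0$. Then $\|a\|=\|b\|>0$. Let $\tau:C\to C$ interchange $a$ and $b$ and fix all other points. Since $\rho(\tau x-x)=0$ for all $x$,
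$$\|\tau x+\tau y\|=\|x+y\|=\|\tau(x+y)\|. \tag{8}$$
But $\tau(2a)=2a\ne2b=2\tau(a)$.

*Part 3.* It remains to construct $L$, which we do by Hyers' method. By (2),
$$\|f(st)-f(s)-f(t)\|\le3\kappa\varepsilon.$$
So the sequence $2^{-k}f(s^{2^k})$ is Cauchy, and its limit $L(s)\in C$ is additive in $s$ because $S$ is commutative. Using (2) again,
$$\|f(s^n)/n-f(s)\|\le\kappa\varepsilon(n+1)/n.$$
Taking $n=2^k\to\infty$ gives $\|L(s)-f(s)\|\le\kappa\varepsilon$. Uniqueness holds because a bounded additive map is zero. ∎

### Applications

**Corollary 4.** *Every FM-map from a semigroup coarsely onto one of the following cones is additive:*

1. *a whole normed space, or the positive cone of a $C^*$-algebra, a JB-algebra or an order unit space;*
2. *the positive cone of a commutative or noncommutative $L^p$-space, $1<p<\infty$;*
3. *any cone in a strictly convex space.*

*One can take $\kappa=1$ in case 1 and $\kappa=2^{1/p}$ in case 2. The resulting stability bound $\varepsilon$ for $C^*$-algebras and JB-algebras is optimal.*

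*Proof.* Let $v=a-b$ with $a,b\in C$. We choose suitable $y$ in (1).

If $C=X$, take $y=-b$.

In a $C^*$-algebra or JB-algebra we may take $a=v_+$ and $b=v_-$. Then $\|a+b\|=\|v\|=\max(\|a\|,\|b\|)$. Taking for $y$ whichever of $a,b$ has the larger norm gives $\rho(v)\ge\|v\|$.

In an order unit space with unit $e$ we may assume, interchanging $a$ and $b$ if necessary, that $\|v\|=\inf\{r:v\le re\}$. Take $y=te-b$ with $t$ large. Then $\|a+y\|-\|b+y\|=\|te+v\|-t=\|v\|$.

In $L^p$, take $a=v_+$, $b=v_-$ and $y=ta$. If $a\ne0$, then as $t\to\infty$,
$$\rho(v)\ge(1+t)\|a\|-(t^p\|a\|^p+\|b\|^p)^{1/p}\to\|a\|.$$
By symmetry, $\rho(v)\ge\max(\|a\|,\|b\|)\ge2^{-1/p}\|v\|$.

In case 3, if $\rho(a-b)=0$, the choices $y=a$ and $y=b$ give $\|2a\|=\|a+b\|=\|2b\|$. So $a=b$ by (4).

For optimality, consider the bijection $f(x)=x+\min(x,\varepsilon)$ of $[0,\infty)$. It satisfies the equation up to $\varepsilon$. The only additive map at finite distance from it is the identity, and that distance is $\varepsilon$. ∎

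**Corollary 5.** *Let $X$ be one of the following:*

1. *a rearrangement invariant Banach function space on $[0,1]$ with $\|1\|=1$;*
2. *a complete symmetrically normed ideal of operators on a Hilbert space, in which rank one projections have norm $1$.*

*Then all FM-maps from semigroups onto $X_+$ are additive, except when $X$ is $L^1$ or the trace class with its usual norm. In those two cases (with Hilbert space dimension at least two) there are nonadditive ones.*

*Proof.* For $L^1$ we have $\rho(v)=|\int v|$, and for the trace class $\rho(v)=|\operatorname{tr}v|$. So these cones are not separated. Conversely, suppose that $Z=\ker\rho$ contains some $v\ne0$. Since $\rho$ is the norm on $X_+$, neither $v$ nor $-v$ is positive.

*Case 1.* The space $Z$ is invariant under measure preserving automorphisms. After scaling, the essential range of $v$ contains numbers $\alpha,\beta$ with $\alpha-\beta=1$. Let $A,B$ be disjoint sets of equal positive measure, and let $0<\eta<1/2$.

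Split $A$ and $B$ into finitely many pieces $A_j,B_j$, all of the same measure $m$. If $m$ is small, there are disjoint sets $A',B'$ of measure $m$ on which $|v-\alpha|<\eta$ and $|v-\beta|<\eta$, respectively. Let $\sigma$ be a measure preserving involution that interchanges $A'$ and $B'$ and fixes the rest. Then $v-v\circ\sigma\in Z$ is supported in $A'\cup B'$ and is uniformly within $2\eta$ of $1_{A'}-1_{B'}$.

Transport this function to each pair $A_j,B_j$ and add. The result lies in $Z$ and is uniformly within $2\eta$ of $1_A-1_B$. As $\eta$ is arbitrary, $1_A-1_B\in Z$.

Consequently $\|a\|=\int a$ whenever $a\ge0$ is constant on the cells of a finite partition into sets of equal measure. A bounded $a\ge0$ lies between two such functions whose integrals are arbitrarily close (partition by quantiles), so again $\|a\|=\int a$. Truncation gives $\int a\le\|a\|$ for all $a\in X_+$. For $a\in L^1_+$, the series $\sum_n a1_{\{n\le a<n+1\}}$ converges absolutely in $X$, so $a\in X$ and $\|a\|\le\int a$. Thus $X=L^1$ with equal norms.

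*Case 2.* The space $Z$ is invariant under unitary conjugation. Since $v$ is not scalar, there are orthonormal vectors $\xi,\zeta$ with $v\xi=\alpha\xi+\beta\zeta$ and $\beta>0$. For the unitary $w=1-2\xi\xi^*$ we have
$$v-wvw=2\beta(\xi\zeta^*+\zeta\xi^*).$$
This is $2\beta$ times a difference of two orthogonal rank one projections. So $Z$ contains all such differences, and $\|a\|=\operatorname{tr}a$ for positive $a$ of finite rank.

Compressing by finite rank projections gives $\operatorname{tr}a\le\|a\|$ for all $a\in X_+$. The spectral series of a positive trace class operator $a$ converges absolutely in $X$, so $a\in X$ and $\|a\|\le\operatorname{tr}a$. By polar decomposition, $X$ is the trace class with its usual norm. ∎

A map $T$ between cones is *norm-additive* if $\|Tx+Ty\|=\|x+y\|$. Problem 1.1 of [1] asks whether a norm-additive surjection between the positive cones of ordered Banach spaces extends to a linear isometry. This was known for particular classes, including $C^*$-algebras and JB-algebras [1, 5].

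Call an ordered Banach space *regular* if its cone is closed and generating and $\|x\|=\inf\{\|y\|:-y\le x\le y\}$. All Banach lattices and JB-algebras are regular.

**Corollary 6.** *For a regular ordered Banach space $E$, the following are equivalent:*

1. *$E_+$ is separated;*
2. *every norm-additive map from $E_+$ onto the positive cone of a regular ordered Banach space $F$ extends to a linear isometric order isomorphism $E\to F$.*

*Proof.* If $E_+$ is not separated, the map $\tau$ in (8) violates condition 2.

Suppose that $E_+$ is separated and that $T:E_+\to F_+$ is a norm-additive surjection. By (1), $\rho_F(Tx-Ty)=\rho_E(x-y)$. So $T$ is injective and $F_+$ is separated. Taking $x=y$ in the definition shows that $T$ preserves norms, so it is an FM-map. By Theorem A it is additive.

Thus $T$ is monotone and homogeneous for positive rationals. Since $F_+$ is closed, it is positively homogeneous. It therefore extends to a linear order isomorphism. The extension preserves the norms of positive elements, so it is isometric by regularity. ∎

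## 4. Proof of Theorem B(1)

Let $X$ be strictly convex and let $f:S\to X$ be an FM-map. Adjoin an identity to $S$, with $f(1)=0$.

### Reduction to the quadrant

Lemma 1 applies to $N=\|f\|$. Thus $\|f(s^n)+f(s)\|=(n+1)N(s)=\|f(s^n)\|+\|f(s)\|$, and strict convexity gives
$$f(s^n)=nf(s). \tag{9}$$

Fix $s,t\in S$. Let $L:\mathbb R^2\to X$ be linear with $Le_1=f(s)$ and $Le_2=f(t)$, and put $\nu(z)=\|Lz\|$. For integers $m,n\ge0$ put $F(m,n)=f(s^mt^n)$. By (9) and Lemma 1,
$$\|F(z)\|=\nu(z),\qquad\|F(z)+F(w)\|=\nu(z+w),\qquad F(e_i)=Le_i. \tag{10}$$
So $F$ is itself an FM-map, and (9) gives $F(nz)=nF(z)$. We extend $F$ by homogeneity to the rational points of $[0,\infty)^2$, where (10) still holds.

Put $c=(1,1)$. We must show that $F(c)=Lc$. We may assume that $\nu(c)>0$.

For $\nu(z)>0$, let $J(z)$ be the set of norm one functionals $\phi$ with $\phi(F(z))=\nu(z)$. Differentiate the identity $\|F(z)+hF(w)\|=\nu(z+hw)$ at $h=0^+$. The standard formula for the directional derivative of a norm gives
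$$\max_{\phi\in J(z)}\phi(F(w))=\nu'(z;w). \tag{11}$$

### The smooth case

Here $J(c)$ consists of one functional $\phi$. By (11) and the sublinearity of $\nu'(c;\cdot)$,
$$\phi(Lc)=\nu'(c;e_1)+\nu'(c;e_2)\ge\nu'(c;c)=\nu(c).$$
So $Lc$ and $F(c)$ have the same norm and a common norming functional. Hence they are equal.

### The case $\dim X\le3$

Suppose first that $L$ has rank one. Write $Lz=\ell(z)x_0$ with $\|x_0\|=1$ and $\ell(c)>0$. Choose $i$ with $\ell(e_i)>0$. By (10), $\|F(c)+F(e_i)\|=\|F(c)\|+\|F(e_i)\|$. Hence $F(c)=\ell(c)x_0=Lc$.

From now on $L$ has rank two, so $\nu$ is a strictly convex norm.

*Step 1: extension to the real quadrant.* Take two sequences of rational points of $[0,\infty)^2$ converging to the same point $z$. Their images under $F$ are bounded. If $a$ and $b$ are cluster points of the two image sequences, then (10) gives $\|a\|=\|b\|=\frac12\|a+b\|=\nu(z)$. So $a=b$.

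Thus $F$ extends, by taking limits, to a positively homogeneous map on $[0,\infty)^2$ satisfying (10). The same argument shows that the extension is continuous. Formula (11) remains valid.

*Step 2: good points.* Let $\Sigma$ be the open segment from $e_1$ to $e_2$. Call $z\in\Sigma$ *good* if $\nu$ is differentiable at $z$, with derivative $\ell_z$, and $J(z)$ is a point or a segment. We claim that all but countably many points of $\Sigma$ are good.

The differentiability condition fails only countably often, by convexity on $\Sigma$ and homogeneity. The sets $J(z)$, $z\in\Sigma$, are pairwise disjoint: a common element of $J(z)$ and $J(w)$ gives $\nu(z+w)=\nu(z)+\nu(w)$, so $z=w$. Each $J(z)$ is a compact convex subset of the dual unit sphere. Since $\dim X\le3$, it is a point, a segment, or a set with nonempty interior in that sphere. Only countably many disjoint sets can be of the last kind. This proves the claim.

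If $z$ is good and $J(z)=[\phi_1,\phi_2]$, then (11) reads $\ell_z=\max(\phi_1\circ F,\phi_2\circ F)$. By continuity of $F$ we obtain:

$(*)$ For each good $z$, every nonempty open interval in $\Sigma$ has a nonempty open subinterval on which $\phi\circ F=\ell_z$ for some $\phi\in J(z)$.

*Step 3: $F$ is affine on some interval.* Choose a nonempty open interval $U\subset\Sigma$ for which $Y=\operatorname{span}F(U)$ has the least possible dimension. Then $\operatorname{span}F(U')=Y$ for every nonempty open subinterval $U'\subset U$.

Take distinct good points $z_1,z_2$. The functionals $\ell_{z_1},\ell_{z_2}$ are linearly independent, because $\nu$ is strictly convex. Apply $(*)$ twice and shrink $U$ accordingly. Then both $\ell_{z_1}(w)$ and $\ell_{z_2}(w)$ are linear functions of $F(w)$ on $U$. So there is a linear map $P:X\to\mathbb R^2$ with
$$PF(w)=w\qquad(w\in U).$$

Fix $x\ne y$ in $U$, and let $z=\alpha x+(1-\alpha)y$ be a good point with $0<\alpha<1$. By $(*)$, some $\phi\in J(z)$ agrees with $\ell_z\circ P$ on $F(U')$ for a subinterval $U'\subset U$. Hence it agrees with $\ell_z\circ P$ on all of $Y$.

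Put $v=\alpha F(x)+(1-\alpha)F(y)$. Then $\|v\|=\nu(z)$ by (10), and $\phi(v)=\ell_z(Pv)=\ell_z(z)=\nu(z)$. So $v=F(z)$. Good points are dense, so $F$ is affine on $[x,y]$. By homogeneity, it agrees with a linear map $M$ on the cone generated by $x$ and $y$.

*Step 4: propagation.* Let $p=(x+y)/2$, and let $w\ne p$ be any point of the closed segment $[e_1,e_2]$. For one of the points $x'\in\{x,y\}$ we can write $p=\alpha x'+\beta w$ with $\alpha,\beta>0$. Put $v=\alpha F(x')+\beta F(w)$. Then $\|v\|=\nu(p)=\|F(p)\|$. Since $\alpha F(x')+F(p)=F(\alpha x'+p)$,
$$\|v+F(p)\|=\|F(\alpha x'+p)+F(\beta w)\|=2\nu(p).$$
By (4), $v=F(p)=Mp$, and so $F(w)=Mw$. Thus $F=M$ on the whole quadrant. Evaluating at $e_1$ and $e_2$ gives $M=L$. ∎

## 5. Proof of Theorem B(2)

We first show how to fit a strictly convex norm between two given norms.

**Lemma 7.** *Let $n_0\le n_1$ be norms on a finite-dimensional space. Suppose that $\{v:n_0(v)=n_1(v)=1\}$ contains no nondegenerate segment. Then there is a strictly convex norm between $n_0$ and $n_1$.*

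*Proof.* Let $B^*$ be the dual unit ball of $n_1$, with normalized Lebesgue measure. Put
$$h_\psi(v)=\max(n_0(v),|\psi(v)|),\qquad\|v\|=\int_{B^*}h_\psi(v)\,d\psi.$$
These are all norms between $n_0$ and $n_1$.

Suppose that $\|v+w\|=\|v\|+\|w\|$ for linearly independent $v,w$. By continuity in $\psi$, the same equality holds for every $h_\psi$ with $\psi\in B^*$. So each $h_\psi$ is linear on the cone generated by $v$ and $w$. Rescale $v$ and $w$ so that $n_0(v)=n_0(w)=1$. Taking $\psi=0$ shows that $n_0=1$ on $[v,w]$.

By hypothesis, some interior point $m$ of this segment has $n_1(m)>1$. So there is $\psi$ in the interior of $B^*$ with $\psi(m)=1$. Since $m$ and $v$ are independent, we can perturb $\psi$ within $B^*$ so that $\psi(m)=1$ and $\psi(v)\ne1$. Then one of $\psi(v),\psi(w)$ exceeds $1$.

Now $h_\psi(m)=1$, while $h_\psi(v)$ and $h_\psi(w)$ are both at least $1$ and one of them exceeds $1$. This contradicts the linearity of $h_\psi$ on the cone. ∎

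### The map

Let $d=\dim X$ and regard $\mathbb R^4$ as a coordinate subspace of $\mathbb R^d$. Let $I=[1,1+\eta]$, where $0<\eta\le1$ will be chosen later. Put
$$u(t)=(1,t^4)\in\mathbb R^2,\qquad\gamma(t)=(1,t,t^2,t^3)\in\mathbb R^4.$$
The set $Q=\{au(t):a\ge0,\ t\in I\}$ is a closed convex cone, linearly isomorphic to $[0,\infty)^2$. Define $f:Q\to\mathbb R^d$ by $f(au(t))=a\gamma(t)$. Explicitly,
$$f(x_1,x_2)=\big(x_1,\ x_1^{3/4}x_2^{1/4},\ x_1^{1/2}x_2^{1/2},\ x_1^{1/4}x_2^{3/4}\big).$$
This map is continuous and positively homogeneous. It is not additive, since its range spans $\mathbb R^4$.

Write $|\cdot|$ for the Euclidean norm of $\mathbb R^2$, and consider the compact set
$$\Omega=\{(a,b,s,t)\in[0,\infty)^2\times I^2:\ |au(s)+bu(t)|=1\}.$$
For $\omega=(a,b,s,t)\in\Omega$ put $k_\omega=a\gamma(s)+b\gamma(t)$. Let $K=\{k_\omega:\omega\in\Omega\}$.

If a norm equals $1$ on $K$, then by homogeneity $\|f(x)+f(y)\|=|x+y|$ for all $x,y\in Q$. Taking $y=0$ gives $\|f(x)\|=|x|$, so $f$ is an FM-map. It therefore suffices to find a strictly convex norm that equals $1$ on $K$ and satisfies the required bounds.

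### Exposing the points of $K$

For $\omega=(a,b,s,t)\in\Omega$ put
$$\theta=(\theta_1,\theta_2)=au(s)+bu(t),\qquad q_\omega(r)=(r-s)^2(r-t)^2,$$
$$p_\omega(r)=\theta_1+\theta_2r^4-\theta_2q_\omega(r).$$
The quartic terms cancel, so $p_\omega$ has degree at most $3$. Let $\phi_\omega$ be the functional on $\mathbb R^d$ that satisfies $\phi_\omega(\gamma(r))=p_\omega(r)$ for all $r$ and vanishes on the last $d-4$ basis vectors. It depends continuously on $\omega$.

We have $\theta_1,\theta_2>0$, and $q_\omega(r)\le1\le r^4$ on $I$. So $p_\omega>0$ on $I$. For $\omega'=(a',b',s',t')\in\Omega$, with corresponding unit vector $\theta'$, it follows that
$$0<\phi_\omega(k_{\omega'})=\langle\theta,\theta'\rangle-\theta_2\big(a'q_\omega(s')+b'q_\omega(t')\big)\le1.$$

The value $1$ is attained exactly when $\theta'=\theta$ and the measure $a'\delta_{s'}+b'\delta_{t'}$ is carried by $\{s,t\}$. The vectors $u(r)$, for $r$ in the set $\{s,t\}$, are linearly independent. So this happens exactly when that measure equals $a\delta_s+b\delta_t$. Consequently
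$$\phi_\omega(k_\omega)=1,\qquad0<\phi_\omega(k)<1\quad\text{for }k\in K\setminus\{k_\omega\}. \tag{12}$$

### The norm

Put $k_*=\gamma(1)/\sqrt2$. Let $\phi_*$ be the functional corresponding, as above, to the polynomial $(1+r^4-(r-1)^4)/\sqrt2$. Then $\phi_*(k_*)=1$. As $\eta\to0$, we have $k_\omega\to k_*$ and $\phi_\omega\to\phi_*$, uniformly in $\omega\in\Omega$.

Identify $\mathbb R^d$ linearly with $X$ so that $k_*$ becomes a unit vector and $\ker\phi_*$ becomes the kernel of one of its norming functionals. Then $\|k_*\|_0=\|\phi_*\|_0=1$. Choose $\eta$ so small that
$$\|k_\omega\|_0<\lambda,\qquad\|\phi_\omega\|_0<\lambda\qquad(\omega\in\Omega). \tag{13}$$

Let $B_0$ be the closed unit ball of $\|\cdot\|_0$. Let $n_1$ be the norm whose unit ball is the compact set
$$D=\operatorname{conv}\big(\lambda^{-1}B_0\cup K\cup(-K)\big),$$
and put
$$n_0(v)=\max\Big(\lambda^{-1}\|v\|_0,\ \max_{\omega\in\Omega}|\phi_\omega(v)|\Big).$$

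By (12) and (13), $\phi_\omega\le1$ on $D$, with equality only at $k_\omega$. In particular, the points of $K\cup(-K)$ are extreme points of $D$. Also $\lambda^{-1}\|v\|_0<1$ on $D$. Hence $n_0\le1$ on $D$, with equality exactly on $K\cup(-K)$. It follows that
$$\lambda^{-1}\|\cdot\|_0\le n_0\le n_1\le\lambda\|\cdot\|_0,\qquad\{n_0=n_1=1\}=K\cup(-K).$$

The last set consists of extreme points of $D$, so it contains no nondegenerate segment. Lemma 7 gives a strictly convex norm between $n_0$ and $n_1$. This norm equals $1$ on $K$ and satisfies the required bounds. ∎

Taking the $\ell^2$-sum with a Hilbert space gives infinite-dimensional strictly convex counterexamples that are arbitrarily close to Hilbert space.

## 6. Proof of Theorem C

Let $f$ satisfy (3), and put $N=\|f\|$. Taking $s=t=1$ gives $f(1)=0$. Taking $t=s^{-1}$ then gives $f(s^{-1})=-f(s)$. Hence
$$N(st)\le\|f(st)+f(t^{-1})\|+\|f(t)\|\le N(s)+N(t).$$
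Also $N(s^2)\ge2N(s)$ by (3). So Lemma 1 applies to $N$.

Fix $s,t\in G$. For $(m,n)\in\mathbb Z^2$ put $F(m,n)=f(s^mt^n)$ and $\nu(m,n)=N(s^mt^n)$. By Lemma 1 and the symmetry of $N$, the function $\nu$ is subadditive and satisfies $\nu(kz)=|k|\nu(z)$ for $k\in\mathbb Z$. It therefore extends to a seminorm on $\mathbb R^2$. By (3) and Lemma 1,
$$\|F(z)+F(w)\|\le\nu(z+w)\qquad(z,w\in\mathbb Z^2).$$

Let $\nu$ be differentiable at $x\in\mathbb R^2$, with derivative $\ell$. Choose $z_k\in\mathbb Z^2$ with $z_k-kx$ bounded. Choose functionals $\phi_k$ of norm at most one with $\phi_k(F(z_k))=\nu(z_k)$. For $w\in\mathbb Z^2$, Lemma 2 gives
$$\phi_k(F(w))\le\nu(z_k+w)-\nu(z_k)\to\ell(w).$$
Apply this with $w=-e_1$ and $w=-e_2$, where $F(w)$ equals $-f(s)$ and $-f(t)$. With $c=(1,1)$ we obtain
$$\|f(s)+f(t)\|\ge\liminf_k\phi_k(f(s)+f(t))\ge\ell(c)\ge\nu(x)-\nu(x-c).$$
Let $x\to c$ through points of differentiability. Then $\|f(s)+f(t)\|\ge\nu(c)=\|f(st)\|$. So $f$ is an FM-map.

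The last assertion now follows from Ger's theorem [4]. We include a short proof.

Suppose that $X$ is strictly convex. We have $\|f(g)-f(h)\|=N(gh^{-1})$ for all $g,h\in G$. Put $a=f(s^2)-f(st)$ and $b=f(st)-f(t^2)$. Lemma 1 gives
$$\|a\|=\|b\|=\tfrac12\|a+b\|=N(st^{-1}).$$
So $a=b$ by (4). Using (9), we get $2f(st)=f(s^2)+f(t^2)=2f(s)+2f(t)$.

If $X$ is not strictly convex, choose distinct unit vectors $a,b$ with $\|a+b\|=2$. Let $f:\mathbb Z\to X$ be the odd map with $f(n)=a+(n-1)b$ for $n\ge1$. Then $\|f(m)+f(n)\|=|m+n|=\|f(m+n)\|$ for all $m,n$, but $f(2)\ne2f(1)$. ∎
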